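# Taut foliations from rational tangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let t be an arbitrary two-string tangle. We prove that a knot obtained by closing t with a rational tangle is persistently foliar whenever the slope lies outside a ball of radius two in the Farey graph. The radius is optimal, and under a mild condition the possible exceptions lie in four twist families. The proof rests on a general criterion: twisting a link sufficiently along two or more arcs contained in taut Seifert surfaces produces a persistently foliar knot. When the link is the unknot, this recovers Santoro's diagrammatic criterion. We give applications to quotients of surgeries on strongly invertible knots, to homogeneous diagrams, and to braids on any number of strands.

## 1. Introduction

A codimension-one foliation of a 3-manifold is *taut* if each of its leaves is crossed by a closed transversal. All foliations in this paper are coorientable and of class C^{∞,0}. The question of which manifolds carry one is addressed by the following conjecture [BGW, Juh].

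**L-space conjecture.** *An irreducible rational homology 3-sphere has a taut foliation if and only if it is not an L-space, if and only if its fundamental group is left-orderable.*

It is known that L-spaces have no taut foliations [OS, Bow, KR]. For surgeries on knots, Delman and Roberts formulated a more precise prediction.

**Definition 1.1** ([DR1]). A knot in S³ is *persistently foliar* if, for every real slope other than the meridian, its exterior has a taut foliation meeting the boundary transversely in a linear foliation of that slope.

**L-space knot conjecture** ([DR2]). *A knot is persistently foliar if and only if none of its non-trivial surgeries is reducible or an L-space.*

The difficulty lies in constructing the foliations. Delman and Roberts have announced the conjecture for alternating and Montesinos knots, and have proved it for many composite knots [DR2]. They also gave a criterion in terms of a Seifert surface with a suitable decomposing disc [DR1]. Lyu proved the conjecture for (1,1)-knots [Lyu], and Dunfield obtained extensive computational evidence [Dun]. The work closest to ours is that of Santoro [San]. He treats diagrams in which every twist region has at least two crossings, some twist region has at least three, and two associated graphs are trees.

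These results require information about the whole knot. We show that a sufficiently complicated modification inside a single ball makes a knot persistently foliar, whatever lies outside the ball. This is an analogue, for rational tangle fillings, of Gabai's theorem that tautness survives almost every Dehn filling [Gab2].

A *tangle* t is a pair of disjoint arcs, knotted in any way, properly embedded in a ball in S³. Rational tangles in the complementary ball are parametrised by slopes x ∈ ℚ ∪ {∞}, and t(x) denotes the resulting link. Two slopes p/q and r/s are *adjacent* if |ps − qr| = 1. This defines the Farey graph, whose path metric we denote by d. A *twist family* is the set of slopes adjacent to a given one.

For an oriented link L, let χ(L) be the largest Euler characteristic of a Seifert surface without closed components. Up to reversing both strings, t has two orientations o₁ and o₂. A *centre* for oᵢ is a slope yᵢ that maximises χ among the closures to which oᵢ extends. Centres exist, because every closure has χ ≤ 2.

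**Theorem 1.2.** *Let t be any tangle, and let y₁ and y₂ be centres for its two orientations.*

1. *If t(x) is a knot and d(x, yᵢ) ≥ 3 for some i, then t(x) is persistently foliar.*
2. *Suppose that y₁ ≠ y₂, as happens whenever t(y₁) or t(y₂) is a knot. Then there are four twist families outside which every knot t(x) is persistently foliar.*

In particular these knots satisfy the L-space knot conjecture, and all their non-trivial surgeries have taut foliations. The triangle inequality gives a consequence that does not mention centres.

**Corollary 1.3.** *If t(x) and t(x′) are knots and d(x, x′) ≥ 5, then at least one of them is persistently foliar.*

The next two examples show that exceptions of the kinds allowed in Theorem 1.2 do occur.

**Example 1.4.** Let t be rational, with coordinates in which t(∞) is the unlink. Then y₁ = y₂ = ∞. The slopes at distance two from ∞ are a + 1/b, with a, b ∈ ℤ and |b| ≥ 2. For odd b they give (2, b)-torus knots, which are not persistently foliar. So the bound in (1) is sharp, and the hypothesis in (2) cannot be dropped.

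**Example 1.5.** The pretzel knots P(−2, 3, n), with n odd and positive, have L-space surgeries. They belong to one twist family of closures of a fixed tangle, which has an unknotted centre. So in (2) the exceptional set can be infinite.

We do not decide the conjecture for the exceptional slopes, and so we do not prove it in full.

### 1.1. Twisting along arcs

Let α be an arc properly embedded in a Seifert surface F of a link L. A thin neighbourhood of α in F is a rectangle with two sides on L. To *twist L along α, n times*, we delete these two sides from L and insert the other two sides, after giving them n half twists around α. For n = 0 this is band surgery. For odd n the orientation of L does not extend across the twists.

**Theorem 1.6.** *Let F₁, …, F_k be connected taut Seifert surfaces for an oriented link L, with disjoint interiors. Let α₁, …, α_m, with m ≥ 2, be disjoint arcs, each properly embedded in one of these surfaces. Suppose that twisting L along each αᵢ, nᵢ times, gives a knot K. If |nᵢ| ≥ 2 for all i and |nᵢ| ≥ 3 for some i, then K is persistently foliar.*

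The surfaces may be parallel copies of one another. The main theorem of [San] is the case of two discs bounded by the unknot.

### 1.2. Applications

Section 5 contains three applications. First, let J be a non-trivial strongly invertible knot. The branch knots of the surgeries on J are persistently foliar outside four twist families (Theorem 5.1). Second, replacing any one crossing of any homogeneous knot diagram by a fixed four-crossing tangle gives a persistently foliar knot (Theorem 5.2). Third, we extend Santoro's criterion to diagrams in which only some twist regions are required to have more than one crossing (Theorem 5.3). This applies to positive braids on any number of strands (Corollary 5.4).

**Outline of main proof and structure of paper.** Section 2 recalls the results of Li, Delman–Roberts and Hirasawa–Shimokawa that we use. Theorem 1.6 is proved in Section 3. Following Santoro, we drill out a crossing circle around each twist. We then build a branched surface containing the twice-punctured discs bounded by these circles, together with a torus around K with two meridional cusps, as in [DR1]. Where Santoro uses the regions of a projection sphere, we use the surfaces F_j. The main point is that the exterior of the branched surface is then the complement of these Seifert surfaces, and so is automatically taut. In Section 4 we prove Theorem 1.2. A band surgery that leads to a centre increases χ, which forces the band into a taut Seifert surface, and a continued fraction supplies the arcs. Section 5 contains the applications.

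## 2. Background on branched surfaces and sutured manifolds

### 2.1. Branched surfaces

We follow the terminology of [GO, Li1, Li2]. Let B be a branched surface in M. Let N(B) be a fibred neighbourhood, with horizontal boundary ∂_hN(B), vertical boundary ∂_vN(B) and projection π: N(B) → B. The *exterior* of B is M ∖ int N(B).

Each smooth arc of the branch locus has a *cusp direction*. It points from the two sheets that merge towards the single sheet that they form. A disc sector is a *sink disc*, or a *half sink disc* if it meets ∂M, when all cusp directions along its boundary point into it. A *trivial bubble* is a component D² × [0,1] of the exterior, with D² × {0,1} ⊂ ∂_hN(B), such that π is injective on int(D²) × {0,1}.

**Definition 2.1.** B is *laminar* if it has no trivial bubbles and:

1. ∂_hN(B) is incompressible and ∂-incompressible in the exterior, and none of its components is a sphere or a disc properly embedded in M;
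2. the exterior contains no monogon;
3. the exterior is irreducible, and ∂M ∖ int N(B) is incompressible in it;
4. B contains no Reeb branched surface;
5. B has no sink discs or half sink discs.

Condition (2) holds when B is cooriented. Condition (4) holds when B carries no torus and no properly embedded annulus. A train track on a torus *realises* a rational slope if it fully carries a union of curves of that slope.

**Theorem 2.2** (Li [Li2, Theorem 2.5]). *Let ∂M consist of tori ∂₀M, …, ∂_mM. Let B be a laminar branched surface that is disjoint from ∂₀M and carries no torus. For each i ≥ 1, suppose that the complement of ∂B in ∂ᵢM is a union of bigons, and that ∂B realises a rational slope sᵢ there. Then B fully carries a lamination meeting each ∂ᵢM, i ≥ 1, in circles of slope sᵢ.*

Li states this for connected boundary. For the version above, see [KaR] and [San, Section 2].

We will obtain branched surfaces by smoothing. Let Σ be a 2-complex with the local models of a standard spine, and coorient its sheets. Along an edge, three sheets cut a neighbourhood into three wedges. Call a wedge *sharp* if the coorientation points into it on one side and out of it on the other.

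If exactly one wedge is sharp along every edge, then Σ smooths to a cooriented branched surface whose cusps are the sharp wedges. Indeed, at a vertex the coorientations orient the edges of the dual tetrahedron with no cyclic face. They therefore order the four adjacent regions linearly, which gives the standard model.

### 2.2. Sutured manifolds

The exterior of a cooriented branched surface as in Theorem 2.2 is a sutured manifold [Gab1]. Its sutured part is ∂_vN(B) ∪ (∂M ∖ int N(B)). We write R₊ for the part of ∂_hN(B) where the coorientation points into the exterior, and R₋ for the rest. We call B *taut* if its exterior is taut and every sector is crossed by a closed positive transversal.

Suppose that B fully carries a lamination ℒ. After doubling finitely many leaves, we may assume ∂_hN(B) ⊂ ℒ. The metric completion of N(B) ∖ ℒ is then an interval bundle, whose components we call *interstices*.

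**Theorem 2.3** (Delman–Roberts [DR1, Proposition 3.10]). *Let B be a taut cooriented branched surface in the interior of a knot exterior, fully carrying a lamination ℒ. Suppose that the component of the exterior of B containing the boundary torus is T² × [0,1], and that its vertical boundary consists of two meridional annuli. If the interstices containing these annuli are non-compact, then the knot is persistently foliar.*

The last hypothesis gives the "noncompact extension property" of [DR1]: one takes the interval bundle over a proper ray in the base of the interstice.

### 2.3. Seifert surfaces and bands

Seifert surfaces have no closed components. A Seifert surface F for L is *taut* if χ(F) = χ(L). It is then incompressible and minimises the Thurston norm. A band surgery is *coherent* if it respects the orientation of L. It then changes the number of components by one, and so changes the parity of χ.

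**Theorem 2.4** (Hirasawa–Shimokawa [HS, Theorem 1.6]; see also [ST, BIRS]). *Suppose that coherent band surgery along a band b turns L into L′, and that χ(L′) > χ(L). Then L has a taut Seifert surface containing b.*

## 3. Twisting along arcs

In this section we prove Theorem 1.6. We discard any F_j that contains no arc, and number the arcs so that |n₁| ≥ 3.

### 3.1. The 2-complex Σ

Let Z be the exterior of the trivalent graph L ∪ α₁ ∪ … ∪ α_m. Since K is connected, each component of L contains an endpoint of some arc. These endpoints cut L into 2m edges. The surface ∂Z is the union of:

- an annulus A_e around each edge e of L, which we call a *tube*;
- an annulus Aᵢ around each αᵢ;
- two pairs of pants Pᵢ and Pᵢ′, at the two ends of each αᵢ.

Each pair of pants has one boundary circle on Aᵢ. Its other two boundary circles lie on tubes, and we call them *cuffs*.

We use the following coordinates. A neighbourhood of αᵢ is a cylinder {|z| ≤ 2} × [0,1] ⊂ ℂ × ℝ, with lateral boundary Aᵢ. The pants are its two end discs, with small discs around ±1 removed. The knot K meets the cylinder in the braid {(±exp(π√−1 nᵢs), s) : 0 ≤ s ≤ 1}.

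Each F_j meets each tube in one spanning arc. These k arcs are all cooriented in the same direction around the tube. Near αᵢ there are two cases.

- If αᵢ ⊂ F_j, then F_j meets Aᵢ in the two segments {±2} × [0,1], which we call *rungs*. It meets each of Pᵢ and Pᵢ′ in two *radial arcs*, running along the real axis from Aᵢ to the cuffs.
- Otherwise F_j misses Aᵢ. It meets each of Pᵢ and Pᵢ′ in one *cord*, an arc joining the two cuffs and parallel to the real segment between them.

Let Cᵢ be the core of Aᵢ, and let M be the exterior of K ∪ C₁ ∪ … ∪ C_m. The complement of the braid in its cylinder is the product of a pair of pants with an interval. Collapsing these products shows that M is obtained from Z by gluing Pᵢ to Pᵢ′ with a rotation through πnᵢ. We call the resulting pair of pants Wᵢ a *wall*.

Each annulus Aᵢ closes up to the torus ∂ᵢM around Cᵢ. The tubes join up to a single torus T around K, on which the cuffs are meridians. We attach a collar Y = T × [0,1] along T, so that T lies in the interior of M and is parallel to ∂₀M.

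Perturb each gluing map so that the arcs coming from the two sides of the wall are disjoint. At each cuff c, the two radial arcs ending on c then bound a thin *strip* S_c in the wall. We are free to choose the order of these two arcs, independently at each cuff, and we do so in Section 3.3. Define

Σ = T ∪ W₁ ∪ … ∪ W_m ∪ (F₁ ∩ Z) ∪ … ∪ (F_k ∩ Z).

This complex has the local models of a standard spine. Its sectors are:

- the components of the surfaces F_j ∩ Z;
- the rectangles into which the tubes are cut;
- the strips S_c;
- the remaining regions of the walls, each of which has a side on both cuffs of its wall.

### 3.2. Coorientations

The surfaces F_j are already cooriented. We say that a tube or a pair of pants in ∂Z has sign + if its coorientation points into Z, and sign − otherwise. Coorienting Wᵢ amounts to giving Pᵢ and Pᵢ′ opposite signs.

Fix a cuff c₁ of W₁ and a cuff c₂ of W₂. They cut T into two annuli.

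**Lemma 3.1.** *Given any coorientations of W₂, …, W_m, we can coorient W₁ and the tubes so that Σ smooths to a cooriented branched surface B. The cusp direction points into the wall along c₁ and c₂, and out of the wall along every other cuff.*

*Proof.* Give each of the two annuli of T ∖ (c₁ ∪ c₂) the sign of the pair of pants that it meets along c₂. These two signs are opposite. We can therefore coorient W₁ so that, along c₁ too, each annulus has the sign of the pair of pants it meets.

Along a cuff, two wedges lie in Z and one lies in Y. A wedge in Z is sharp exactly when its tube and its pair of pants have different signs. The wedge in Y is sharp exactly when the two tubes have different signs.

Along c₁ and c₂ only the wedge in Y is sharp, so the two tubes merge into the wall. Along any other cuff the two tubes have the same sign and the two pants have opposite signs. So exactly one wedge is sharp, it lies in Z, and the wall merges into T.

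Every other edge is an arc along which some F_j is attached to a tube or a wall. Exactly one of the two wedges adjacent to F_j is sharp, and the third wedge is not. The cusp direction lies in the tube or wall. It agrees with the coorientation of F_j if the relevant piece of ∂Z has sign +, and is opposite to it otherwise. ∎

We will use the following consequence repeatedly.

(∗) *On each tube, the cusp directions along the k spanning arcs all point the same way around the tube.*

### 3.3. The boundary train tracks

Identify ∂ᵢM with ℝ²/⟨(2π, 0), (πnᵢ, 1)⟩, so that Aᵢ is the image of ℝ × [0,1]. The boundary λᵢ of the wall is the image of ℝ × ℤ.

The meridian μᵢ of Cᵢ runs vertically across Aᵢ and returns vertically along the side of the braid complement. When the braid complement is collapsed, the return path becomes an arc of λᵢ of angle πnᵢ. Hence μᵢ = (πnᵢ, 1).

The train track ∂B ∩ ∂ᵢM consists of λᵢ and the two rungs, oriented as the boundary of B. The rungs come from the two sides of αᵢ, so one is ascending and the other descending. Each strip S_c meets λᵢ in a short segment between two rung endpoints. The cusp direction points forward along λᵢ where a rung arrives, and backward where a rung departs.

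From now on we measure horizontal displacement in the direction of λᵢ. Follow the ascending rung, and then follow λᵢ to the start of that rung. This gives a cycle u = (τ₊, 1). The descending rung likewise gives a cycle v = (τ₋, −1). There are two cases.

*nᵢ is odd.* At each strip, either two rungs arrive or two rungs depart. So one cusp direction points into the strip and the other points out of it, whichever order we choose. Also τ₊ = τ₋ = π.

*nᵢ is even.* Each strip lies between the two endpoints of one rung. If the arrival precedes the departure, both cusp directions point into the strip, and the corresponding τ is 0. We call such a strip *inward*. In the other order both point out of the strip and τ = 2π, and we call the strip *outward*.

The slope μᵢ is represented by (π|nᵢ|, η) for a sign η. Reversing the coorientation of Wᵢ reverses λᵢ and changes η, while the directions of the rungs stay the same. We now make the remaining choices.

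(a) If nᵢ is even, the strip S_c is outward when c ∈ {c₁, c₂}, and inward otherwise.

(b) If |n₂| = 2, we coorient W₂ so that the rung of direction η is the one whose strip is not at c₂.

(c) Let αᵢ ⊂ F_j. Each of Pᵢ and Pᵢ′ has one region adjacent to the radial arcs on the positive side of F_j. If nᵢ is even, these two regions overlap in Wᵢ. If nᵢ is odd, they lie on opposite sides of the radial arcs, and we order these arcs so that the regions overlap along the strips.

**Lemma 3.2.** *The train track ∂B ∩ ∂ᵢM realises μᵢ.*

*Proof.* We have π|nᵢ| > τ_η. If nᵢ is odd, this holds because |nᵢ| ≥ 3. If nᵢ is even and |nᵢ| ≥ 4, it holds because τ_η ≤ 2π. If |nᵢ| = 2, then i ≠ 1, and (a) and (b) give τ_η = 0.

Suppose that η = +1; the other case is symmetric. For small rational δ > 0 we have

(π|nᵢ|, 1) = (1 + δ)u + δv + ρλᵢ

with ρ positive and rational. These three cycles cover the train track, so μᵢ is given by a system of positive rational weights. ∎

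**Lemma 3.3.** *B has no sink discs or half sink discs.*

*Proof.* All cusp directions along the boundary of a component of F_j ∩ Z point out of it. By (∗), each rectangle in a tube has a side along which the cusp direction points out.

A wall contains at most one of c₁ and c₂. A wall region other than a strip meets both cuffs, so it has an outward cusp direction by Lemma 3.1. A strip has an outward radial arc unless it is inward. An inward strip ends on a cuff other than c₁ and c₂, and the cusp direction there points out of it. ∎

### 3.4. The exterior of B

In the infinite cyclic cover of the exterior of L, the lifts of the F_j are disjoint and connected, and each separates the two ends. They are therefore linearly ordered. After renumbering, the F_j cut the exterior of L into k pieces, the j-th of which lies between the positive side of F_j and the negative side of F_{j+1} (indices modulo k).

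Each piece is a sutured manifold with R₊ = F_j and R₋ = F_{j+1}. It is irreducible because the union of the surfaces is connected, and it is taut because the surfaces are taut.

**Lemma 3.4.** *The complement of ∂B in each ∂ᵢM, i ≥ 1, consists of two bigons. The exterior of B consists of Y, with two meridional sutures, and of sutured manifolds X₁, …, X_k homeomorphic to the k pieces above.*

*Proof.* The statement about Y follows from Lemma 3.1.

Let X_j be the component of Z, cut along the surfaces, that lies between F_j and F_{j+1}. The rungs cut each Aᵢ into two rectangles. Let F⁺ ⊂ ∂X_j be the union of F_j ∩ Z and the rectangles adjacent to its positive side. Define F⁻ in the same way from the negative side of F_{j+1}. There is a homeomorphism from X_j to the j-th piece, taking F⁺ to F_j and F⁻ to F_{j+1}.

The rest of ∂X_j consists of one annulus for each component of L. Each such annulus is a cyclic chain of discs, which are alternately regions of tubes and regions of pants. Each disc has a sign, and meets each of F⁺ and F⁻ in a single arc.

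Consider a rectangle of Aᵢ in F⁺. Two of its sides lie on F_j, one lies on a positive pair of pants, and one lies on a negative pair of pants. The first three sides join smoothly, so the rectangle becomes a bigon. The same holds in F⁻.

We can absorb each bigon into the part of the horizontal boundary that contains three of its sides, without changing the sutured manifold. Then R₊ is the union of F⁺ and the positive discs, and R₋ is the union of F⁻ and the negative discs. Thus each suture is isotopic to the core of one of the annuli, which proves the lemma. ∎

In this description a suture passes through at most one bigon at each pants region, and it runs along a spanning arc at each tube region. We record the consequence.

(∗∗) *Every component of ∂_vN(B) ∩ X_j runs over a spanning arc of some tube.*

**Lemma 3.5.** *Every compact, properly embedded surface carried by B has negative Euler characteristic.*

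*Proof.* Such a surface gives non-negative weights to the sectors. Go once around a tube, following the cusp directions as in (∗). At each spanning arc the weight increases by that of the adjacent component of F_j ∩ Z. We return to the starting sector, so all these weights vanish. Every component of every F_j ∩ Z meets a tube, and therefore has weight zero.

The surface is thus made of copies of walls and tubes, glued along cuffs. If it used no wall, the branch equations at the cuffs would make the weight constant on each annulus of T ∖ (c₁ ∪ c₂), and the equation at c₁ would make both constants zero. So it uses a wall, and its Euler characteristic is negative. ∎

**Proposition 3.6.** *B is laminar.*

*Proof.* By Lemma 3.4 the exterior is irreducible and ∂_hN(B) is incompressible in it. Each component of ∂_hN(B) meets the vertical boundary, so it is not a sphere or a properly embedded disc.

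A ∂-compressing disc would meet a bigon in an arc with both endpoints on the same side of the bigon. We push this arc into that side and use incompressibility, which shows that the disc is trivial. The bigons are discs, and ∂₀M is incompressible in Y. This proves conditions (1) and (3) of Definition 2.1.

Condition (2) holds because B is cooriented. Conditions (4) and (5) follow from Lemmas 3.5 and 3.3.

Finally, F_j contains some αᵢ. By (c), an open subset of Wᵢ has X_j on both of its sides. Hence π is not injective on the interior of the horizontal boundary of X_j, and X_j is not a trivial bubble. ∎

### 3.5. The foliations

*Proof of Theorem 1.6.* By Proposition 3.6 and Lemmas 3.2, 3.4 and 3.5, we can apply Theorem 2.2. It gives a lamination ℒ, fully carried by B, that meets each ∂ᵢM with i ≥ 1 in meridians of Cᵢ. We assume that ∂_hN(B) ⊂ ℒ.

Each bigon lies in an annulus of ∂ᵢM ∖ ℒ. Call these finitely many annuli *gaps*. Split B by removing from N(B) the gaps, extended across a thin collar of ∂ᵢM. The resulting branched surface meets ∂ᵢM in circles of slope μᵢ.

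Fill in the curves Cᵢ, and cap off these circles and the leaves of ℒ with meridian discs. This gives a cooriented branched surface B* in the exterior of K, fully carrying a lamination ℒ*. We check the hypotheses of Theorem 2.3.

*B\* is taut.* Its exterior is Y together with a sutured manifold X*. The latter is obtained from X₁ ⊔ … ⊔ X_k by adding one product ball for each gap, attached along one product disc for each bigon in the gap. Gluing along product discs preserves tautness [Gab1], so X* is taut.

Consider the directed graph whose vertices are the components of the exterior of B and whose edges are the cooriented sectors. The surfaces F_j join X₁, …, X_k in a directed cycle. Tubes of both signs occur, so there are edges both into and out of Y. The graph is therefore strongly connected.

Passing to B* only identifies vertices and adds edges. So every sector of B* lies on a directed cycle, and is crossed by a closed positive transversal.

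*The interstices at c₁ and c₂ are non-compact.* Suppose that the interstice 𝓘 of ℒ* at cᵢ is compact, for i = 1 or 2. Over a generic point of B*, let w be the number of fibres of 𝓘 in the corresponding fibre of N(B*). Across an arc of the branch locus,

w(single sheet) = w(first merging sheet) + w(second merging sheet) + β,

where β = 1 if the vertical boundary over the arc belongs to 𝓘, and β = 0 otherwise.

Add these equations around a tube, using (∗). We find that β = 0 along each spanning arc, and that w = 0 on each F_j next to the tube.

The splitting joins the components of ∂_vN(B) ∩ X_j end to end. By (∗∗), every component of the vertical boundary of X* therefore runs over a spanning arc. Hence 𝓘 does not meet the vertical boundary of X*. It follows that 𝓘 ∩ M is unaffected by the splitting, and that w defines a constant on each sector of B. This constant is zero on all of F_j ∩ Z, and so w is constant on the wall Wᵢ.

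Along cᵢ we have β = 1, so w > 0 on Wᵢ. Therefore 𝓘 meets ∂ᵢM in annuli lying between circles of ℒ, and these annuli pass over no rung. They have slope λᵢ, whereas the circles of ℒ have slope μᵢ. This is a contradiction.

Theorem 2.3 now shows that K is persistently foliar. ∎

## 4. Proof of the main theorem

Let α be an arc in a connected taut Seifert surface F of L, and let V be a thin ball around α. Normalise slopes on ∂V so that L ∩ V has slope ∞, and twisting n times along α gives slope n. Let L(x) be the result of replacing L ∩ V by the rational tangle of slope x.

**Proposition 4.1.** *Suppose that |x| > 1, that x is not an integer, and that |x| is not of the form 1 + 1/j with j a positive integer. If L(x) is a knot, then it is persistently foliar.*

*Proof.* Expand |x| as a continued fraction

|x| = a₁ − 1/(a₂ − 1/(⋯ − 1/a_m)), with all aᵢ ≥ 2.

Since x is not an integer, m ≥ 2. If all aᵢ were equal to 2, then |x| would be 1 + 1/m. So some aᵢ is at least 3.

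Let F₁ = F, let F₂ be a parallel copy, and put α₁ = α. Given αᵢ, choose one of its endpoints. Near this point F₁ ∪ F₂ is a plane divided by L, and αᵢ lies in one of the two half-planes. Let α_{i+1} be a very small arch in the other half-plane, with one foot on each side of the chosen endpoint. This gives disjoint arcs α₁, …, α_m.

Choose nested balls V = V₁ ⊃ … ⊃ V_m, where Vᵢ is a neighbourhood of αᵢ that contains the later arcs and misses the earlier ones. Normalise slopes on ∂Vᵢ using αᵢ. Now twist along each αᵢ, nᵢ times.

The tangle in Vᵢ is obtained from the tangle in V_{i+1} by twisting the two ends that lie under the arch, nᵢ times. So all these tangles are rational. Their slopes satisfy x_m = n_m and xᵢ = gᵢ(x_{i+1}), where gᵢ ∈ PGL₂(ℤ) does not depend on the contents of V_{i+1}.

If the tangle in V_{i+1} has slope ∞, the tangle in Vᵢ has slope nᵢ. If it has slope 0, it joins the two ends under the arch to each other. The twisting can then be undone, and the tangle in Vᵢ has slope ∞. Therefore gᵢ(ξ) = nᵢ ± 1/ξ.

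Choosing the signs of nᵢ = ±aᵢ one after another, we can arrange that x₁ = x. Theorem 1.6 applies. ∎

*Proof of Theorem 1.2.* (1) Let y be a centre for an orientation o of t, with d(x, y) ≥ 3. Choose coordinates in which y = ∞.

The links t(z), z ∈ ℤ, are obtained from t(∞) by band surgery, and consecutive values of z differ by a half twist in the band. So the surgery is coherent for exactly one parity of z. After a translation, we may assume that this happens for even z.

Since x is not an integer, there is an even z with 0 < |x − z| < 1. The orientation o extends to t(z), so χ(t(z)) ≤ χ(t(∞)). These two numbers have different parities, so the inequality is strict.

The dual band b turns L = t(z) back into t(∞). By Theorem 2.4, b is a neighbourhood of an arc α in a taut Seifert surface F for L.

The surface F is connected. This is clear if L is a knot. Otherwise L has two components, and t(∞) is a knot because no closure has three components. Then b ⊂ F joins the two components of L.

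The ball containing the rational tangle is a regular neighbourhood of b. In the normalisation of Proposition 4.1, the slope z becomes ∞ and the slope ∞ becomes 0. Hence t(x) = L(x′), where x′ = ±1/(x − z), and |x′| > 1.

If x′ were an integer, then x would be adjacent to z. If |x′| were 1 + 1/j, then x′ would be adjacent to ±1, and so x would be adjacent to z + 1 or z − 1. In either case d(x, ∞) ≤ 2, contrary to assumption. So Proposition 4.1 shows that t(x) is persistently foliar.

(2) Only one of the two orientations of t extends to a closure that is a knot. So y₁ ≠ y₂ if t(y₁) or t(y₂) is a knot.

Assume now that y₁ ≠ y₂, and choose coordinates with y₁ = ∞. Let t(x) be a knot that is not persistently foliar. By (1), d(x, ∞) ≤ 2 and d(x, y₂) ≤ 2. We claim that x is adjacent either to ∞ or to an integer c with |c − y₂| ≤ 1. There are at most three such integers, so this proves the statement.

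The claim is clear if x is an integer or ∞. Otherwise x lies in an interval (a, a + 1) with a ∈ ℤ. Since d(x, ∞) ≤ 2, it is adjacent to a or to a + 1. If y₂ ∈ [a, a + 1], we are done.

If not, the Farey edge from a to a + 1 separates x from y₂. A path of length at most two between them must then have its middle vertex c in {a, a + 1}. This c is adjacent to both x and y₂, and so |c − y₂| ≤ 1. ∎

## 5. Applications: strong inversions, diagrams and braid closures

### 5.1. Strongly invertible knots

Let J be a strongly invertible knot. The quotient of its exterior by the inversion is a tangle t_J. Slopes can be normalised so that the double branched cover of t_J(r) is the r-surgery on J [Mon]. The closure t_J(∞) is the unknot, and t_J(p/q) is a knot when p is odd.

**Theorem 5.1.** *Let J be a non-trivial strongly invertible knot. There is an integer a with the following property. If p is odd, and p/q is neither an integer nor of the form c + 1/b with b ∈ ℤ and c ∈ {a − 1, a, a + 1}, then t_J(p/q) is persistently foliar.*

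*Proof.* No surgery on J gives S¹ × S² [Gab3]. So no closure of t_J is the two-component unlink, and every closure has χ ≤ 1. The unknot slope ∞ is therefore a centre. The result follows from the claim in the proof of Theorem 1.2(2). ∎

### 5.2. Diagrams

Call a connected oriented link diagram *taut* if Seifert's algorithm gives a taut surface. Homogeneous diagrams are taut [Cro], and they include all alternating and all positive diagrams.

Around a crossing, normalise slopes so that the crossing has slope 1, its oriented smoothing has slope 0, and its other smoothing has slope ∞.

**Theorem 5.2.** *Let K be a knot obtained from a taut diagram by replacing one crossing with the rational tangle of slope s ∈ (1/2, ∞). If s is not adjacent to 1/2, 1 or ∞, then K is persistently foliar. In particular, replacing any crossing of any homogeneous knot diagram with the tangle of slope 5/3 gives a persistently foliar knot.*

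*Proof.* Let α be the arc that cuts across the half-twisted band of the Seifert surface at the crossing. In the normalisation of Proposition 4.1, the slope s becomes x = ±s/(s − 1). The condition s > 1/2 means that |x| > 1.

The integer values of x correspond to slopes s adjacent to 1. The values with |x| = 1 + 1/j correspond to slopes s adjacent to 1/2 or ∞. So Proposition 4.1 applies.

The tangle of slope 5/3 joins its endpoints in the same way as the crossing, so it turns a knot into a knot. ∎

A twist region has an *axis*, which runs along its chain of bigons. To *smooth* the region, we delete it and join the two strands at each end by a cap. The axis becomes an arc joining the two caps.

**Theorem 5.3.** *Let D be a diagram of a knot K. Choose at least two twist regions, each with at least two crossings, and one of them with at least three. Smooth them to obtain a diagram D₀. Suppose that D₀ has an orientation for which it is taut and each axis has both endpoints on a single Seifert circle. Then K is persistently foliar.*

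*Proof.* Build the Seifert surface F of D₀ with all Seifert discs in the ball above the projection sphere. For each axis, choose an arc with the same endpoints in the corresponding Seifert disc. Axes on the same side of a Seifert circle are disjoint, so we can choose their arcs to be disjoint.

The Seifert discs cut the upper ball into balls. Each axis, together with its arc, forms a simple closed curve in the boundary of one of these balls. These curves are disjoint, so they bound disjoint discs, which we may keep away from the crossings.

These discs push each axis, with its planar framing, onto the positive or the negative side of F. The axes therefore become disjoint arcs in two parallel copies of F, and twisting along them recovers K. Apply Theorem 1.6. ∎

Suppose that we smooth all twist regions. The two graphs of [San] are connected exactly when D₀ is a single circle, so Theorem 5.3 contains the main theorem of that paper.

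### 5.3. Braid closures

**Corollary 5.4.** *Let n ≥ 3 and h ≥ 1, and let K be a knot which is the closure of the n-braid*

σ₁^{a₁} w₁ σ₂^{b₁} ⋯ σ₁^{a_h} w_h σ₂^{b_h}.

*Suppose that w₁, …, w_h are words in σ₃, …, σ_{n−1}, and that each of these generators occurs with the same sign throughout. If all the exponents aᵢ and bᵢ have absolute value at least two, and one has absolute value at least three, then K is persistently foliar.*

*Proof.* Smooth the twist regions given by the powers of σ₁ and σ₂. On the first three strands this gives the closure of (e₁e₂)^h, where e₁ and e₂ are the cup–cap diagrams. Since e₁e₂e₁ = e₁, this closure is a single circle.

Orient the second strand against the braid, and all other strands with it. The Seifert circles of D₀ are then this circle and the strands 4, …, n. All axes have both endpoints on the first circle.

The Seifert circles form a chain, and the crossings between two consecutive circles all have the same sign. So D₀ is homogeneous, and Theorem 5.3 applies. ∎

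## References

[BGW] S. Boyer, C. McA. Gordon, L. Watson, *On L-spaces and left-orderable fundamental groups*, Math. Ann. 356 (2013).

[BIRS] D. Buck, K. Ishihara, M. Rathbun, K. Shimokawa, *Band surgeries and crossing changes between fibered links*, J. London Math. Soc. 94 (2016).

[Bow] J. Bowden, *Approximating C⁰-foliations by contact structures*, Geom. Funct. Anal. 26 (2016).

[Cro] P. R. Cromwell, *Homogeneous links*, J. London Math. Soc. 39 (1989).

[DR1] C. Delman, R. Roberts, *Taut foliations from double-diamond replacements*, Contemp. Math. 760 (2020); arXiv:1907.01899.

[DR2] C. Delman, R. Roberts, *Persistently foliar composite knots*, Algebr. Geom. Topol. 21 (2021); arXiv:1905.04838.

[Dun] N. M. Dunfield, *Floer homology, group orderability, and taut foliations of hyperbolic 3-manifolds*, Geom. Topol. 24 (2020).

[Gab1] D. Gabai, *Foliations and the topology of 3-manifolds*, J. Differential Geom. 18 (1983).

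[Gab2] D. Gabai, *Foliations and the topology of 3-manifolds II*, J. Differential Geom. 26 (1987).

[Gab3] D. Gabai, *Foliations and the topology of 3-manifolds III*, J. Differential Geom. 26 (1987).

[GO] D. Gabai, U. Oertel, *Essential laminations in 3-manifolds*, Ann. of Math. 130 (1989).

[HS] M. Hirasawa, K. Shimokawa, *Dehn surgeries on strongly invertible knots which yield lens spaces*, Proc. Amer. Math. Soc. 128 (2000).

[Juh] A. Juhász, *A survey of Heegaard Floer homology*, in New Ideas in Low Dimensional Topology, World Scientific, 2015.

[KaR] T. Kalelkar, R. Roberts, *Taut foliations in surface bundles with multiple boundary components*, Pacific J. Math. 273 (2015).

[KR] W. H. Kazez, R. Roberts, *C⁰ approximations of foliations*, Geom. Topol. 21 (2017).

[Li1] T. Li, *Laminar branched surfaces in 3-manifolds*, Geom. Topol. 6 (2002).

[Li2] T. Li, *Boundary train tracks of laminar branched surfaces*, Proc. Sympos. Pure Math. 71 (2003).

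[Lyu] Q. Lyu, *(1,1) non-L-space knots are persistently foliar*, arXiv:2510.11533.

[Mon] J. M. Montesinos, *Surgery on links and double branched covers of S³*, Ann. of Math. Studies 84 (1975).

[OS] P. Ozsváth, Z. Szabó, *Holomorphic disks and genus bounds*, Geom. Topol. 8 (2004).

[San] D. Santoro, *Taut foliations from knot diagrams*, arXiv:2402.01225.

[ST] M. Scharlemann, A. Thompson, *Link genus and the Conway moves*, Comment. Math. Helv. 64 (1989).
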